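\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{Steady potential flow past a gravitating body and the critical Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive body moving through a gas disturbs it by gravity. Linear theory predicts that at subsonic speed the steady disturbance has no shock and exerts no drag, but it is not valid for strong gravity or near Mach number one. We prove the prediction for the nonlinear equations of potential flow. For every polytropic gas and every non-accreting permeable spherical body, point masses included, there is an everywhere subsonic flow at each Mach number $M\le1$, and it is unique for $M<1$. The same holds for a solid sphere with sufficiently strong gravity. The critical Mach number of these bodies is therefore exactly one.
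\end{abstract}

\section{Introduction}

\subsection{The wake problem}

The motion of a gravitating body through a uniform gas has been studied since Hoyle and Lyttleton \cite{HL39} and Bondi \cite{Bon52}. The body pulls gas towards itself and creates a dense \emph{wake}, which in turn pulls on the body. The resulting force is called \emph{dynamical friction}. It governs the orbital decay of planets, stars and black holes embedded in gas.

In the frame of the body, the gas at infinity has density $\rho_\infty$, sound speed $c_\infty$ and velocity $Ue_1$. Let $M=U/c_\infty$, and let $m$ be the mass of the body times the gravitational constant. The standard theory \cite{Dok64,RS71,RS80} linearizes in $m$. For a point mass and $M<1$ it gives the steady wake
\begin{equation}\label{eq:linear}
\frac{\rho}{\rho_\infty}-1\approx\frac{m}{c_\infty^2\sqrt{x_1^2+(1-M^2)(x_2^2+x_3^2)}}.
\end{equation}
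This is even in $x_1$, from which Rephaeli and Salpeter \cite{RS80} concluded that steady subsonic motion is free of drag. (The subsonic force found by Ostriker \cite{Ost99} is an unsteady effect. It comes from the outer edge of a wake of finite age.)

\subsection{Nonlinear wakes}

The right side of \eqref{eq:linear} is large near a compact body. As $M\uparrow1$ it also blows up on the whole plane $x_1=0$, however small $m$ is. So linear theory leaves two questions open.
\begin{enumerate}
\item Does a steady shock-free flow exist for every $M<1$?
\item Must such a flow have the fore-aft symmetry that cancels the drag?
\end{enumerate}

There are reasons to doubt the first. A freely falling particle has speed $(U^2+2m/|x|)^{1/2}$, which exceeds $c_\infty$ near the body. Moreover the body collects a dense atmosphere that might act as an obstacle. Flow past an ordinary obstacle becomes sonic at a \emph{critical Mach number} below one, and beyond it shocks are expected.

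Kim and Kim \cite{KK09} simulated non-accreting bodies with strong gravity. Their subsonic flows had no shocks, but did not readily settle to a steady state. Nonlinear analytical treatments such as \cite{LS11,Gru21}, which also allow accretion, assume that a steady shock-free flow exists.

\subsection{Results}

We answer both questions affirmatively for non-accreting bodies in potential flow. The gas is polytropic with exponent $\gamma>1$, and $\kappa:=\gamma-1$. As in the works above, its self-gravity is neglected. The force per unit mass is $\nabla\Phi$, and $r=|x|$. There are two types of body.
\begin{itemize}
\item[(P)] \emph{Permeable.} $\Phi(x)=\int|x-y|^{-1}d\nu(y)$, where $\nu$ is a rotation-invariant positive measure of total mass $m\in(0,\infty)$. The gas fills $D=\R^3\setminus\{0\}$. Examples are the point mass and the Plummer sphere used in \cite{KK09}.
\item[(S)] \emph{Solid.} $\Phi=m/r$, and the gas fills $D=\{r\ge a\}$.
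\end{itemize}
A velocity potential $\phi$ determines sound speed and density through Bernoulli's law,
\begin{equation}\label{eq:bern}
c^2=c_\infty^2+\kappa\Big(\Phi+\frac{U^2-|\nabla\phi|^2}2\Big),\qquad \rho=\rho_\infty(c/c_\infty)^{2/\kappa}.
\end{equation}

\begin{definition}
A \emph{subsonic flow} is a function $\phi\in C^1(D)$ with $|\nabla\phi|^2\le c^2$ in $D$ and $\nabla\phi\to Ue_1$ at infinity, such that
\begin{equation}\label{eq:weak}
\int_D\rho\nabla\phi\cdot\nabla\zeta\,dx=0
\end{equation}
for all Lipschitz $\zeta$ with bounded support. In case (P), $\zeta$ is required to be constant near the origin.
\end{definition}

Besides conservation of mass, \eqref{eq:weak} contains the slip condition in case (S) and the absence of a sink at the origin in case (P).

\begin{theorem}\label{th:main}
For each $\gamma>1$ there is a constant $\Lambda=\Lambda(\gamma)$ with the following property. Consider any body of type (P), or a body of type (S) with $m\ge\Lambda ac_\infty^2$. Let $0<U\le c_\infty$.
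\begin{enumerate}
\item There is a subsonic flow $\phi$ which is axisymmetric and odd in $x_1$. It is smooth wherever $\Phi$ is smooth, and
\begin{equation}\label{eq:margin}
c^2-|\nabla\phi|^2\ge c_\infty^2-U^2+\frac\kappa2\Phi>0\qquad\text{in }D.
\end{equation}
\item If $U<c_\infty$, every subsonic flow equals $\phi$ up to a constant.
\item The flow $\phi$ exerts no drag. The gas in each shell $r_1<r<r_2$ exerts no net gravitational force on the body, and in case (S) the net pressure force vanishes too.
\end{enumerate}
\end{theorem}

The range of $U$ is optimal, since for $U>c_\infty$ the flow is supersonic at infinity. Nothing is assumed to be small. Part 2 assumes neither symmetry nor a rate of decay. Further properties of the flow are listed in Remark \ref{rem:structure}.

\begin{remark}
For any potential with $|\nabla\phi|\le c$ we have $r^2\rho|\nabla\phi|\le Cr^2(1+\Phi)^{1/\kappa+1/2}$. In case (P) this tends to $0$ at the origin if $\Phi$ is bounded or if $\gamma>5/3$, so the absence of a sink is then automatic. For $\gamma\le5/3$ a point mass can also accrete. Accreting flows, for which see \cite{Gru21,PGB24}, are not covered by our proof. Nor do we treat dynamic stability, or uniqueness at $M=1$.
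\end{remark}

\subsection{Related work on subsonic flow}

Without gravity, subsonic flow past an obstacle exists up to a critical speed. This is due to Shiffman \cite{Shi52} and Bers \cite{Ber54} in the plane; in space see Finn and Gilbarg \cite{FG57} and Dong and Ou \cite{DO93}. In this theory the critical speed is defined by the first appearance of a sonic point, and its value is not determined.

The closest rigorous work is by Gu and Wang \cite{GW20}, who extend the theory to conservative forces, again up to an undetermined critical speed. They assume that $\Phi$ is bounded and, in three dimensions, that $\partial_1\Phi\in L^{6/5}$. The second condition fails for $\Phi=m/r$, and the disturbance \eqref{eq:linear} does not have finite energy. Ormel \cite{Orm13} gives numerical and approximate solutions of a related two-dimensional model.

For self-similar potential flow, sonic points are excluded by the ellipticity principle of Elling and Liu \cite{EL05}. Solutions are constructed in \cite{EL08,Ell10} inside a set defined by bounds on the Mach number and on velocity components, by showing that a solution satisfies each bound strictly. We use the same general scheme. Differentiating an equation along dilations and rotations is also a classical device. What is new here is a pair of one-sided bounds for these two derivatives, which together give ellipticity. Each bound supplies the sign needed for the other (Propositions \ref{prop:radial} and \ref{prop:angular}).

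\subsection{Potential flow with gravity}

Write $u=\nabla\phi$, $H=\nabla^2\phi$, $\sigma=\Delta\phi$ and $g=-\Phi'(r)$. By Newton's theorem
\begin{equation}\label{eq:newton}
0\le rg\le\Phi\le m/r,\qquad \Phi>0,\qquad\Delta\Phi\le0.
\end{equation}
For smooth flows, $\Div(\rho u)=0$ is equivalent to
\begin{equation}\label{eq:pde}
\cA:\nabla^2\phi+u\cdot\nabla\Phi=0,\qquad \cA:=c^2I-u\otimes u,
\end{equation}
which is elliptic where $|u|<c$. The linearization of \eqref{eq:pde} is
\begin{equation}\label{eq:L}
Lf=\cA:\nabla^2f+W\cdot\nabla f,\qquad W:=\nabla\Phi-\kappa\sigma u-2Hu.
\end{equation}
Where a $C^1$ flow has $|u|<c$, difference quotients give $u\in H^1_{\rm loc}$ and
\begin{equation}\label{eq:diff}
\Div(\cB\nabla u_k+f_k)=0,\qquad \cB:=\rho c^{-2}\cA,\quad f_k:=\rho c^{-2}u\,\partial_k\Phi.
\end{equation}

Besides Schauder theory, the strong maximum principle and Hopf's lemma, we use three standard facts.
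\begin{itemize}
\item[(E1)] Consider a uniformly elliptic quasilinear equation with Lipschitz leading coefficients and bounded lower-order term. A bound for a smooth solution and its gradient implies a local H\"older bound for the gradient. This holds up to a smooth boundary with smooth Neumann data. See \cite[Ch.~13]{GT01} and \cite{LT86}.
\item[(E2)] Let $\Div(\cB\nabla v+f)=0$ in a ball $B_R$, with $\cB$ bounded, and uniformly elliptic on $\{v<k\}$. Then
\[
\sup_{B_{R/2}}(k-v)^+\le C\big(R^{-3/2}\|(k-v)^+\|_{L^2(B_R)}+R\sup|f|\big).
\]
This is De Giorgi's estimate \cite[Ch.~2]{LU68}. Its proof tests only with truncations supported in $\{v\le k\}$.
\item[(E3)] The Green function of a symmetric uniformly elliptic divergence-form operator on $\R^3$ is comparable to $|x-y|^{-1}$ \cite{LSW63}.
\end{itemize}

\subsection{Symmetric flows}

We use spherical coordinates $(r,\theta,\vartheta)$ with $\mu=\cos\theta$, $s=\sin\theta$, $x_1=r\mu$ and $x_2=rs\cos\vartheta$. Call $\phi$ \emph{symmetric} if it is independent of $\vartheta$ and odd in $x_1$. For such $\phi$ define $\alpha,\beta$ by
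\begin{equation}\label{eq:ab}
x\cdot\nabla\phi=\alpha x_1,\qquad (x_2\partial_1-x_1\partial_2)\phi=\beta x_2.
\end{equation}
Equivalently,
\[
u_r=\alpha\mu,\qquad u_\theta=-\beta s.
\]
The uniform stream has $\alpha=\beta=U$.

The left sides in \eqref{eq:ab} are odd in $x_1$ and in $x_2$, respectively. Hence $\alpha,\beta$ are smooth if $\phi$ is, and $\phi\mapsto(\alpha,\beta)$ is continuous from $C^2$ to $C^0$. Both functions are axisymmetric and even in $x_1$. In the orthonormal frame $e_r,e_\theta,e_\vartheta$, the only nonzero entries of $H$ are $H_{rr}$ and
\begin{equation}\label{eq:hess}
H_{r\theta}=\partial_ru_\theta,\qquad H_{\theta\theta}=\frac{\partial_\theta u_\theta+u_r}r,\qquad H_{\vartheta\vartheta}=\frac{(\alpha-\beta)\mu}r.
\end{equation}

\section{Construction of the flow}

We first solve \eqref{eq:pde} on bounded domains by the continuity method, within a set of symmetric functions defined by bounds on $\alpha$ and $\beta$. These bounds imply ellipticity. The main task is to show that a solution cannot attain them.

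At an interior point where a bound is attained, there are two conditions on $H$. Since $H_{\vartheta\vartheta}$ is a first-order quantity, the equation then determines all of $H$. The maximum principle thus reduces to an algebraic inequality. The resulting bounds do not depend on the size of the domain or on the concentration of the mass, so we can pass to the limit.

\subsection{Parameters and function set}

By scaling we assume $c_\infty=1$, so $0<U\le1$. In case (S) we also assume $a=1$. Until Section \ref{sec:entire} we assume in case (P) that $\Phi$ is smooth on $\R^3$ with $\Delta\Phi<0$.

Let $\delta=\frac12\min(\kappa,1)$ and
\[
K(r)=U(1+\ell(r)),\qquad \ell(r)=\begin{cases}0&\text{in case (P)},\\ (2/\delta)\,r^{-1-\delta}&\text{in case (S)}.\end{cases}
\]
In case (S), $(rK)'=U(1-2r^{-1-\delta})$, which is negative at $r=1$.

Let $G$ be the ball $\{r<b\}$ in case (P) and the shell $\{1<r<b\}$ in case (S), where $b>2$. Fix $U_0$ with $0<U_0<(rK)'(b)$; note that $U_0<U$. For $t\in[0,1]$ we consider \eqref{eq:pde} in $G$ with
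\begin{equation}\label{eq:bc}
\partial_r\phi=tU_0\mu\ \text{ on }r=b,\qquad\partial_r\phi=0\ \text{ on }r=1\text{ in case (S)}.
\end{equation}

\begin{definition}
$\cO$ is the open set of symmetric $\phi\in C^{2,1/2}(\overline G)$ with
\[
-\epsilon U<\alpha<U,\qquad|\beta|<K\qquad\text{on }\overline G.
\]
\end{definition}

Here $\epsilon>0$ is sufficiently small, and in case (S) $m$ is sufficiently large. \emph{Both thresholds depend only on $\gamma$.} So do the constants called $C$ in Sections \ref{sec:mach}--\ref{sec:angular}.

\subsection{Mach number control}\label{sec:mach}

\begin{proposition}\label{prop:mach}
Let $\phi\in\overline\cO$. Then $|u|\le K$, and for every number $q$ with $|u|\le q\le K$,
\begin{equation}\label{eq:mach}
c^2-q^2\ge1-U^2+\frac\kappa2\Phi+\frac{\kappa+2}2(K^2-q^2).
\end{equation}
In particular $c\ge K$, and \eqref{eq:pde} is uniformly elliptic on $\overline G$.
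\end{proposition}

\begin{proof}
We have $|u|^2=\alpha^2\mu^2+\beta^2s^2\le K^2$. By \eqref{eq:bern},
\[
c^2-q^2\ge1-U^2+\kappa\Phi+\tfrac{\kappa+2}2(U^2-q^2).
\]
So it suffices that $(\kappa+2)(K^2-U^2)\le\kappa\Phi$. The left side is $0$ in case (P). In case (S) it is at most $C/r$, and $m$ is large.
\end{proof}

In Sections \ref{sec:mach}--\ref{sec:bounded}, a \emph{solution} is a function $\phi\in\overline\cO$ that satisfies \eqref{eq:pde} and \eqref{eq:bc} for some $t\in[0,1]$. Solutions are smooth on $\overline G$ by Schauder theory.

\begin{proposition}\label{prop:beta}
Every solution has $\beta\ge0$, and $0\le\phi\le Kx_1$ for $x_1\ge0$. Moreover
\begin{equation}\label{eq:betabc}
\partial_r(r\beta)=tU_0\ \text{ on }r=b,\qquad\partial_r(r\beta)=0\ \text{ on }r=1\text{ in case (S)}.
\end{equation}
\end{proposition}

\begin{proof}
Since $r\beta=\partial_\mu\phi$, we obtain \eqref{eq:betabc} by differentiating \eqref{eq:bc} in $\mu$. Equation \eqref{eq:pde} is rotation invariant, so $L(\beta x_2)=0$. The function $\beta x_2$ vanishes on $x_2=0$. By \eqref{eq:betabc} its outer normal derivative is nonnegative on the spherical boundaries of $G\cap\{x_2>0\}$. By the strong maximum principle and Hopf's lemma it has no negative minimum on that set. So $\beta\ge0$. The bounds for $\phi$ follow from $\phi=r\int_0^\mu\beta\,d\mu$.
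\end{proof}

\subsection{Radial velocity control}

In this section and the next, constants implicit in $O(|Z|+|\nabla Z|)$ and similar terms may depend on the solution. They are uniform on compact subsets of $\overline G\setminus\{0\}$. We compute off the axis; the results extend to it by continuity.

\begin{proposition}\label{prop:radial}
Let $\phi$ be a solution, $A$ a constant, and $Z=(\alpha-A)x_1$. Then
\begin{equation}\label{eq:Z}
\cA:\nabla^2Z=\frac\mu rF_A+O(|Z|+|\nabla Z|),
\end{equation}
where
\begin{gather*}
F_A=\frac{N_1N_2}{c^2-\beta^2s^2}+2(A-\beta)^3s^2-Ar^2\Delta\Phi,\\
N_1=\kappa rg+(\kappa+2)\beta(A-\beta)s^2,\qquad N_2=Arg+\beta(A-\beta)(2A-\beta)s^2.
\end{gather*}
Moreover $F_U\ge0$ and $F_{-\epsilon U}\le0$ everywhere.
\end{proposition}

\begin{proof}
1. \emph{The identity.} Apply $x\cdot\nabla$ to \eqref{eq:pde}. Use $\nabla^2Z=(x\cdot\nabla)H+2H$ and $x\cdot\nabla c^2=-\kappa(rg+u\cdot Hx)$. This gives
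\begin{equation}\label{eq:dil}
\cA:\nabla^2Z=\kappa(rg+u\cdot Hx)\sigma+2Hx\cdot Hu-Hx\cdot\nabla\Phi-ru_r\Delta\Phi.
\end{equation}
Write $\equiv$ for equality up to $O(|Z|+|\nabla Z|)$, and put $w=(A-\beta)s$. We have
\[
\nabla Z=Hx+u-Ae_1,\qquad u-Ae_1=(Z/r)e_r+we_\theta.
\]
Hence $Hx\equiv-we_\theta$, and
\[
u_r\equiv A\mu,\qquad H_{rr}\equiv0,\qquad H_{r\theta}\equiv-\frac wr,\qquad H_{\vartheta\vartheta}\equiv\frac{(A-\beta)\mu}r,\qquad H_{\theta\theta}\equiv\sigma-H_{\vartheta\vartheta}.
\]
Equation \eqref{eq:pde} says $c^2\sigma=u\cdot Hu+gu_r$. Therefore
\[
(c^2-\beta^2s^2)\sigma\equiv\frac{2A\mu\beta sw}r-\beta^2s^2H_{\vartheta\vartheta}+gA\mu\equiv\frac\mu rN_2.
\]
Furthermore
\[
u\cdot Hx\equiv\beta sw,\qquad Hx\cdot\nabla\Phi\equiv0,\qquad Hx\cdot Hu\equiv\frac{A\mu w^2}r+\beta sw(\sigma-H_{\vartheta\vartheta}).
\]
Substituting in \eqref{eq:dil} yields
\[
\cA:\nabla^2Z\equiv N_1\sigma+\frac{2\mu}r(A-\beta)^3s^2-A\mu r\Delta\Phi,
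\]
which is \eqref{eq:Z}.

2. \emph{The sign for $A=U$.} Where $0\le\beta\le U$, every term of $F_U$ is nonnegative. This settles case (P).

In case (S) we may also have $0<\beta-U\le U\ell\le CU/r$. Here $rg=m/r$, so for large $m$
\[
N_1\ge\frac{\kappa m}{2r},\qquad N_2\ge\frac{Um}{2r},\qquad c^2\le Cm.
\]
Thus $F_U\ge Um/(Cr^2)-CU^3/r^3\ge0$.

3. \emph{The sign for $A=-\eta$, where $\eta=\epsilon U$.} Put $d=\beta+\eta$. Then
\[
N_1=\kappa rg-(\kappa+2)\beta ds^2,\qquad N_2=\beta d(\beta+2\eta)s^2-\eta rg.
\]
The term with $\Delta\Phi$ is now nonpositive, so we need
\begin{equation}\label{eq:need}
N_1N_2\le2d^3s^2(c^2-\beta^2s^2).
\end{equation}
By \eqref{eq:mach} and \eqref{eq:newton}, $2(c^2-\beta^2s^2)\ge\kappa rg$. So \eqref{eq:need} holds whenever $N_1N_2\le\kappa rg\,d^3s^2$. This is clear if $N_1N_2\le0$. If both factors are positive, it follows from $\beta(\beta+2\eta)\le d^2$.

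Suppose both factors are negative. Then
\[
N_1N_2\le(\kappa+2)\beta ds^2\,\eta rg.
\]
If $(\kappa+2)\eta\le\kappa\beta$, this is again at most $\kappa rg\,d^3s^2$. Otherwise $d\le C\epsilon U$. Since $N_1<0$ gives $rg\le Cd^2$, we get $N_1N_2\le C\epsilon^2U^2d^3s^2$. On the other hand $c^2-\beta^2s^2\ge(1-C\epsilon^2)U^2$. So \eqref{eq:need} holds for small $\epsilon$.
\end{proof}

\subsection{Angular velocity control}\label{sec:angular}

\begin{proposition}\label{prop:angular}
Let $\phi$ be a solution and $Y=(K-\beta)x_2$. Then
\[
LY=-\frac{x_2}rQ+O(|Y|+|\nabla Y|)\qquad\text{with }Q\ge0.
\]
\end{proposition}

\begin{proof}
1. \emph{The identity.} Since $L(\beta x_2)=0$, we have $LY=L(Kx_2)$, that is,
\begin{equation}\label{eq:LY}
LY=x_2\Big[c^2\Big(K''+\frac{4K'}r\Big)-u_r^2K''-\frac{u_\theta^2K'}r\Big]-2K'u_ru_2+KW_2+x_2K'W_r.
\end{equation}
Here $u_2=(su_r+\mu u_\theta)\cos\vartheta$, and likewise for $W_2$. So $LY$ is $\cos\vartheta$ times an axisymmetric function.

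Put $w=(K-\beta)s$. Then $Y=rw\cos\vartheta$, so
\[
|\cos\vartheta|\,(|w|+|\nabla w|)=O(|Y|+|\nabla Y|).
\]
It therefore suffices to compute $LY/\cos\vartheta$ up to $O(|w|+|\nabla w|)$, which is what $\equiv$ now denotes. Define
\begin{gather*}
n=(K-\alpha)\mu,\qquad V=Ks,\qquad\tilde g=g+2KK's^2,\qquad\Gamma=c^2-u_r^2,\\
z=\frac{\tilde gu_r+(2c^2-V^2)n/r}\Gamma,\qquad\bar\sigma=z-\frac{2n}r=\frac{\tilde gu_r+(2u_r^2-V^2)n/r}\Gamma.
\end{gather*}
From $u_\theta=-V+w$ and \eqref{eq:hess},
\[
H_{r\theta}\equiv-K's,\qquad H_{\theta\theta}\equiv-n/r,\qquad sH_{\vartheta\vartheta}\equiv-sn/r.
\]
Multiplying \eqref{eq:pde} by $s$ now gives $sH_{rr}\equiv sz$ and $s\sigma\equiv s\bar\sigma$. Consequently
\begin{align*}
su_r+\mu u_\theta&\equiv-sn,\\
sW_r&\equiv-s\big[g+(\kappa\bar\sigma+2z)u_r+2KK's^2\big],\\
W_\theta&\equiv s\big[\kappa\bar\sigma K+2K'u_r-2Kn/r\big].
\end{align*}
Substituting in \eqref{eq:LY} gives the asserted identity, with
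\begin{align}
Q&=KE+rK'\big[g+(\kappa\bar\sigma+2z)u_r\big]-c^2(rK''+4K')+\mathcal R,\label{eq:Q}\\
E&=g+2zu_r-\kappa\bar\sigma n+2K\mu n/r,\notag\\
\mathcal R&=ru_r^2K''+K'\big[(3K+2rK')Ks^2-2u_r(n+K\mu)\big].\notag
\end{align}

2. \emph{A lower bound for $E$.} $Q$ is even in $\mu$, so assume $\mu\ge0$. Then $n\ge0$. We have $g/2\le\tilde g\le g$: in case (P), $\tilde g=g$, and in case (S), $|KK'|\le C/r^2=Cg/m$. Let
\[
T=\frac{g|u_r|+c^2n/r}\Gamma.
\]
Then $|z|,|\bar\sigma|\le2T$. We claim that
\begin{equation}\label{eq:E}
E\ge\frac{2g}{\kappa+2}+T|u_r|.
\end{equation}
Expanding the definitions,
\begin{equation}\label{eq:Eexp}
\Gamma(E-g)=\tilde g(2u_r^2-\kappa nu_r)+\frac nr\Big[2u_r(2c^2-V^2-\kappa nu_r)+\kappa nV^2+2K\mu\Gamma\Big].
\end{equation}

First let $\alpha\ge0$. Apply \eqref{eq:mach} with $q^2=u_r^2+V^2$. Since $\alpha(K-\alpha)\le\frac12(K^2-\alpha^2)$,
\[
\kappa nu_r\le\frac\kappa2(K^2-q^2)\le\frac\kappa{\kappa+2}(c^2-q^2).
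\]
Hence $2c^2-V^2-\kappa nu_r\ge c^2$ and $\kappa nu_r\le\frac\kappa{\kappa+2}\Gamma$. So \eqref{eq:Eexp} is at least
\[
gu_r^2-\frac\kappa{\kappa+2}g\Gamma+\frac{c^2nu_r}r,
\]
which gives \eqref{eq:E}.

Now let $-\epsilon U\le\alpha<0$. Then $|u_r|\le\epsilon K\mu$, $n\le2K\mu$ and $K\le c$. For small $\epsilon$ the square bracket in \eqref{eq:Eexp} is at least
\[
K\mu c^2(2-4\epsilon-2\epsilon^2-4\kappa\epsilon^2)\ge c^2|u_r|.
\]
The first term of \eqref{eq:Eexp} is at least $gu_r^2$. So \eqref{eq:E} holds again.

In case (P), $Q=UE$, and the proof is complete.

3. \emph{Case (S).} Here \eqref{eq:Q} reads
\[
\frac QU=(1+\ell)E-(1+\delta)\ell\big[g+(\kappa\bar\sigma+2z)u_r\big]+(1+\delta)(2-\delta)\frac{c^2\ell}r+\frac{\mathcal R}U,
\]
and $|\mathcal R|/U\le C\ell/r\le Cg/m$.

Where $\ell\le1/(8\kappa+16)$, the second term is at most $E/2$ in absolute value, by \eqref{eq:E}. So $Q/U\ge g/(\kappa+2)-Cg/m\ge0$.

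Elsewhere $1\le r\le C$. There $\Gamma\ge m/C$ by \eqref{eq:mach}, while $g,c^2\le Cm$. So $T\le C$ and $|E-g|\le C$. Using $c^2/r\ge\kappa g/2$ and $(1+\delta)(2-\delta)\ge2$, we obtain
\[
Q/U\ge g+(\kappa-\delta)\ell g-C\ge m/C-C\ge0
\]
for large $m$.
\end{proof}

\subsection{Existence on bounded domains}\label{sec:bounded}

\begin{proposition}\label{prop:strict}
Every solution belongs to $\cO$.
\end{proposition}

\begin{proof}
We know that $\beta\ge0$. We must exclude $\alpha=U$, $\alpha=-\epsilon U$ and $\beta=K$.

1. \emph{On $\partial G$.} Here $\alpha$ equals $tU_0$ or $0$. Suppose $r(K-\beta)\ge0$ vanishes at a point with $r=b$. Its radial derivative there is nonpositive, so $(rK)'(b)\le tU_0$ by \eqref{eq:betabc}. This contradicts the choice of $U_0$. In case (S), a zero on $r=1$ would likewise give $(rK)'(1)\ge0$, which is false.

2. \emph{In $G\setminus\{0\}$.} Let $v$ be $(U-\alpha)x_1$ or $(\alpha+\epsilon U)x_1$ on $G\cap\{x_1>0\}$, or $(K-\beta)x_2$ on $G\cap\{x_2>0\}$. In each case $v\ge0$, and by Propositions \ref{prop:radial} and \ref{prop:angular},
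\[
\cA:\nabla^2v\le O(v+|\nabla v|).
\]
By step 1, $v$ does not vanish identically. The strong maximum principle gives $v>0$. On the flat boundary, away from the origin, Hopf's lemma shows that the inner normal derivative of $v$ is positive. That derivative is $U-\alpha$, $\alpha+\epsilon U$ or $K-\beta$, respectively.

3. \emph{At the origin, in case (P).} By symmetry
\[
\phi=px_1+p_1x_1^3+p_2x_1(x_2^2+x_3^2)+O(r^5),
\]
and $\alpha(0)=\beta(0)=p\ge0$. Suppose $p=U$. Then
\[
\alpha=p+3p_1x_1^2+3p_2(x_2^2+x_3^2)+O(r^4)
\]
has a maximum at $0$, so $p_1,p_2\le0$. The terms of \eqref{eq:pde} linear in $x$ give
\[
6(c^2-U^2)p_1+4c^2p_2+\tfrac13U\Delta\Phi(0)=0.
\]
This contradicts $\Delta\Phi(0)<0$.
\end{proof}

\begin{proposition}\label{prop:exist}
There is a solution for $t=1$. With $C_0=1+2\sqrt m$, it satisfies
\begin{equation}\label{eq:lower}
\phi\ge U_0x_1-2C_0\sqrt{x_1}\qquad\text{for }x_1\ge0.
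\end{equation}
\end{proposition}

\begin{proof}
1. Let $I$ be the set of $t\in[0,1]$ for which a solution exists. It contains $0$, with $\phi=0$.

$I$ is open. The operator $f\mapsto(Lf,\partial_rf|_{\partial G})$ is Fredholm of index $0$ between the H\"older spaces of symmetric functions, since it becomes invertible when $L$ is replaced by $L-1$. By Hopf's lemma, an element of its kernel is constant, hence zero because it is odd. Now apply the implicit function theorem and Proposition \ref{prop:strict}.

$I$ is closed. Propositions \ref{prop:mach} and \ref{prop:beta} bound $\phi$, $\nabla\phi$ and the ellipticity constants independently of $t$. By (E1) and Schauder theory, the solutions form a compact subset of $C^{2,1/2}(\overline G)$. Hence $I=[0,1]$.

2. Let $\psi(x_1)$ be the right side of \eqref{eq:lower}. For $0\le x_1\le C_0^2/U_0^2$ we have $\psi\le0\le\phi$. So a negative minimum of $\phi-\psi$ lies in $x_1>C_0^2/U_0^2>1$, where $0<\psi'<U_0$. It is not on $r=b$, because $\partial_r(\phi-\psi)>0$ there.

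At an interior minimum, $u=\psi'e_1$ and $H\ge\psi''e_1\otimes e_1$. Also $c^2-\psi'^2\ge U_0^2-\psi'^2\ge U_0C_0x_1^{-1/2}$. Then \eqref{eq:pde} gives
\[
0\ge(c^2-\psi'^2)\psi''-\frac{m\psi'}{x_1^2}\ge\frac{U_0}{x_1^2}\Big(\frac{C_0^2}2-m\Big)>0,
\]
a contradiction.
\end{proof}

\subsection{The flow on the whole domain}\label{sec:entire}

\begin{proof}[Proof of Theorem \ref{th:main}, parts 1 and 3]
1. \emph{The limit.} Take sequences $b\to\infty$, $U_0\to U$ and $\epsilon\to0$. In case (P), also replace $\nu$ by its convolutions with Gaussians of variance tending to $0$. The corresponding potentials are smooth, have $\Delta\Phi<0$, satisfy \eqref{eq:newton}, and converge to $\Phi$ locally uniformly in $D$.

On compact subsets of $D$, the solutions from Proposition \ref{prop:exist} are uniformly Lipschitz, and their equations are uniformly elliptic by \eqref{eq:mach}. By (E1), a subsequence converges in $C^1_{\rm loc}(D)$ to a symmetric $\phi$ with locally H\"older continuous gradient. The limit satisfies \eqref{eq:weak}, and it satisfies \eqref{eq:mach} and hence \eqref{eq:margin}. By elliptic regularity it is smooth where $\Phi$ is. Moreover
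\begin{equation}\label{eq:limit}
0\le\alpha\le U,\qquad0\le\beta\le K,\qquad\phi-Ux_1=O(r^{1/2})\ \text{ as }r\to\infty.
\end{equation}
The last bound comes from \eqref{eq:lower} and Proposition \ref{prop:beta}.

2. \emph{The velocity at infinity.} This needs care, because for $U=1$ the equation degenerates there. Since $u_1=\alpha\mu^2+\beta s^2$, \eqref{eq:limit} gives
\begin{equation}\label{eq:disc}
0\le u_1\le K,\qquad|u|^2\le Ku_1.
\end{equation}
Let $B$ be the ball of radius $|x|/2$ around a distant point $x$. By \eqref{eq:limit} and the divergence theorem, the mean of $K-u_1\ge0$ over $B$ tends to $0$ as $x\to\infty$.

Fix $\eta>0$. On $\{u_1<U-\eta\}$, \eqref{eq:mach} and \eqref{eq:disc} give
\[
c^2-|u|^2\ge K(K-u_1)\ge U\eta.
\]
So \eqref{eq:diff} with $k=1$ is uniformly elliptic on that part of $B$, and $f_1=O(r^{-2})$. We have $0\le(U-\eta-u_1)^+\le K-u_1\le K$, so (E2) shows that $(U-\eta-u_1)^+\to0$ at infinity. As $\eta$ is arbitrary and $K\to U$, we get $u_1\to U$. By \eqref{eq:disc}, $u\to Ue_1$. This proves part 1.

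3. \emph{Drag.} By symmetry and \eqref{eq:bern}, $\rho$ is even under $x\mapsto-x$, and so is the pressure. The gravitational force exerted by a shell of gas is $\int\rho g\,e_r\,dx$. The pressure force is the integral of the pressure times $-e_r$ over the solid sphere. Both integrands are odd, so both forces vanish.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:decay}
If $U<1$, every subsonic flow has $u-Ue_1=O(r^{-1}\log r)$ at infinity.
\end{proposition}

\begin{proof}
For $r>r_0$, with $r_0$ large, equation \eqref{eq:diff} is uniformly elliptic and $|f_k|\le Cr^{-2}$. Extend $\cB$ by $I$ and $f_k$ by $0$ to $r\le r_0$. Let $v_j$ be the finite-energy solution on $\R^3$, vanishing at infinity, of the equation with $f_k$ restricted to $2^j\le r<2^{j+1}$.

The energy estimate, Sobolev's inequality and (E2) give $|v_j|\le C2^{-j}$. Comparison with the Green function (E3) gives $|v_j|\le C/r$ for $r\ge2^{j+1}$. So $\sum_jv_j=O(r^{-1}\log r)$.

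The remainder $u_k-U\delta_{1k}-\sum_jv_j$ solves the homogeneous equation for $r>r_0$ and tends to $0$. By the same comparison it is $O(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, part 2]
Let $\tilde\phi$ be a subsonic flow and $v=\tilde\phi-\phi$. At each point, the velocities with $|u|^2\le c^2$ form a closed ball. The matrix $\cB=\partial(\rho u)/\partial u$ is positive definite in the interior of that ball, and $\nabla\phi$ lies in the interior. Let $\bar\cB$ be the average of $\cB$ over the segment from $\nabla\phi$ to $\nabla\tilde\phi$. It is continuous and positive definite on $D$, and
\begin{equation}\label{eq:v}
\int_D\bar\cB\nabla v\cdot\nabla\zeta=0
\end{equation}
for all test functions allowed in \eqref{eq:weak}.

We pass to the coordinates $y=(x_1/\sqrt{1-U^2},x_2,x_3)$ and keep the name $\bar\cB$ for the transformed matrix. It tends to $\rho_\infty I$ at infinity. For large $R$ let $S_R=\{|y|=R\}$, with outer normal $N$. Letting $\zeta$ tend to the indicator function of $\{|y|<R\}$ gives
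\begin{equation}\label{eq:flux}
\int_{S_R}\bar\cB\nabla v\cdot N=0.
\end{equation}
We also have
\begin{equation}\label{eq:energy}
\mathcal E(R):=\int_{D\cap\{|y|<R\}}\bar\cB\nabla v\cdot\nabla v=\int_{S_R}v\,\bar\cB\nabla v\cdot N.
\end{equation}
In case (S), this follows by multiplying the same test functions by $v$. In case (P), the bound $|u|\le c$ gives $|\nabla v|\le C(1+r^{-1/2})$. So $v$ extends continuously to the origin, and we may assume $v(0)=0$. We then multiply instead by $\operatorname{sgn}(v)(|v|-\eta)^+$, which vanishes near the origin, and let $\eta\downarrow0$.

By \eqref{eq:flux} we may subtract from $v$ its mean over $S_R$ on the right of \eqref{eq:energy}. The Poincar\'e constant of $S_R$ is $R/\sqrt2$. Hence for large $R$
\[
\mathcal E(R)\le(1+o(1))\frac R{\sqrt2}\,\mathcal E'(R)\le\frac45R\,\mathcal E'(R).
\]
If $\mathcal E$ is not identically zero, it therefore grows at least like $R^{5/4}$. But Proposition \ref{prop:decay} gives $\mathcal E(R)=O(R\log^2R)$. So $\mathcal E=0$, and $v$ is constant.
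\end{proof}

\begin{remark}\label{rem:structure}
For permeable bodies the proof gives a rather complete picture.
\begin{enumerate}
\item By \eqref{eq:limit}, the radial and angular velocities have the same signs as in the undisturbed stream and are no larger in size. In particular $|u|\le U$: although the body attracts the gas, it nowhere speeds it up.
\item By \eqref{eq:bern}, $c^2\ge c_\infty^2+\kappa\Phi$. So the density is at least that of the hydrostatic atmosphere, and the local Mach number is everywhere less than $M$.
\item These bounds and \eqref{eq:lower} do not deteriorate as $\gamma\downarrow1$ if $M<1$. Including this limit in Section \ref{sec:entire} extends Theorem \ref{th:main} to isothermal gas, for permeable bodies and $M<1$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{LSW63}

\bibitem[Ber54]{Ber54} L.~Bers, \emph{Existence and uniqueness of a subsonic flow past a given profile}, Comm. Pure Appl. Math. 7 (1954), 441--504.

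\bibitem[Bon52]{Bon52} H.~Bondi, \emph{On spherically symmetrical accretion}, Mon. Not. R. Astron. Soc. 112 (1952), 195--204.

\bibitem[DO93]{DO93} G.-C.~Dong and B.~Ou, \emph{Subsonic flows around a body in space}, Comm. Partial Differential Equations 18 (1993), 355--379.

\bibitem[Dok64]{Dok64} V.~P.~Dokuchaev, \emph{Emission of magnetoacoustic waves in the motion of stars in cosmic space}, Soviet Astron. 8 (1964), 23.

\bibitem[EL05]{EL05} V.~Elling and T.-P.~Liu, \emph{The ellipticity principle for self-similar potential flows}, J. Hyperbolic Differ. Equ. 2 (2005), 909--917.

\bibitem[EL08]{EL08} V.~Elling and T.-P.~Liu, \emph{Supersonic flow onto a solid wedge}, Comm. Pure Appl. Math. 61 (2008), 1347--1448.

\bibitem[Ell10]{Ell10} V.~Elling, \emph{Regular reflection in self-similar potential flow and the sonic criterion}, Commun. Math. Anal. 8 (2010), 22--69.

\bibitem[FG57]{FG57} R.~Finn and D.~Gilbarg, \emph{Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations}, Acta Math. 98 (1957), 265--296.

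\bibitem[Gru21]{Gru21} A.~Gruzinov, \emph{Subsonic wind accretion}, arXiv:2112.11221.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GW20]{GW20} X.~Gu and T.-Y.~Wang, \emph{On subsonic and subsonic-sonic flows with general conservatives force in exterior domains}, arXiv:2001.09300.

\bibitem[HL39]{HL39} F.~Hoyle and R.~A.~Lyttleton, \emph{The effect of interstellar matter on climatic variation}, Proc. Cambridge Philos. Soc. 35 (1939), 405--415.

\bibitem[KK09]{KK09} H.~Kim and W.-T.~Kim, \emph{Nonlinear dynamical friction in a gaseous medium}, Astrophys. J. 703 (2009), 1278--1293.

\bibitem[LS11]{LS11} A.~T.~Lee and S.~W.~Stahler, \emph{Dynamical friction in a gas: the subsonic case}, arXiv:1106.4820.

\bibitem[LSW63]{LSW63} W.~Littman, G.~Stampacchia and H.~F.~Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.

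\bibitem[LT86]{LT86} G.~M.~Lieberman and N.~S.~Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem[LU68]{LU68} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem[Orm13]{Orm13} C.~W.~Ormel, \emph{The steady-state flow pattern past gravitating bodies}, arXiv:1210.7501.

\bibitem[Ost99]{Ost99} E.~C.~Ostriker, \emph{Dynamical friction in a gaseous medium}, Astrophys. J. 513 (1999), 252--258.

\bibitem[PGB24]{PGB24} L.~J.~Prust, H.~Glanz, L.~Bildsten, H.~B.~Perets and F.~K.~R\"opke, \emph{Morphology and Mach number dependence of subsonic Bondi--Hoyle accretion}, arXiv:2402.10341.

\bibitem[RS71]{RS71} M.~A.~Ruderman and E.~A.~Spiegel, \emph{Galactic wakes}, Astrophys. J. 165 (1971), 1--15.

\bibitem[RS80]{RS80} Y.~Rephaeli and E.~E.~Salpeter, \emph{Flow past a massive object and the gravitational drag}, Astrophys. J. 240 (1980), 20--24.

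\bibitem[Shi52]{Shi52} M.~Shiffman, \emph{On the existence of subsonic flows of a compressible fluid}, J. Rational Mech. Anal. 1 (1952), 605--652.

\end{thebibliography}

\end{document}
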